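\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spn}{\operatorname{span}}
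\newcommand{\codim}{\operatorname{codim}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Geodesic bases for all unimodular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that every finite dimensional real unimodular Lie algebra has an inner product for which the equilibria of the Euler equation span the algebra. Equivalently, every unimodular Lie group has a left invariant metric with a frame of left invariant geodesic vector fields. This answers a question of Cairns, Le, Nielsen, and Nikolayevsky. Two related questions ask which unimodular Lie algebras have an orthonormal basis of equilibria and which nonunimodular ones have a basis of equilibria. It is shown that each of these is as hard to decide as the solvability of a general system of real polynomial equations.
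\end{abstract}

\section{Introduction}

The purpose of this paper is to decide how much of the principal axis theorem for the free rigid body survives on an arbitrary real Lie algebra $\g$. An inner product on $\g$ plays the role of the inertia tensor. The nonzero equilibria of its Euler equation are called \textit{geodesic vectors}, since they generate the one-parameter subgroups which are geodesics of the left invariant metric \cite{Arnold66}. A basis of geodesic vectors is called a \textit{geodesic basis}. For $\mathfrak{so}(3)$ the three principal axes give such a basis.

Every inner product has a geodesic vector, by a theorem of Ka\u{\i}zer \cite{Kaizer90}. Kowalski and Szenthe \cite{KoSz00} found orthonormal geodesic bases in semisimple Lie algebras. Such a basis can exist only if $\g$ is unimodular, that is, $\Tr\ad x=0$ for all $x\in\g$. Cairns, Le, Nielsen, and Nikolayevsky \cite{CLNN13} constructed one in the nilpotent algebras and in the unimodular algebras of dimension at most four, and gave a five dimensional unimodular algebra that has none. They then asked whether \textit{every unimodular Lie algebra has a geodesic basis, not necessarily orthonormal, for some inner product}. Cairns, Hini\'c Gali\'c, Nikolayevsky, and Tsartsaflis \cite{CHNT15} confirmed this in dimension five and for several solvable classes, among them the algebras with Abelian nilradical. The general question is listed as open in \cite{CaNi24}.

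We show that the answer is affirmative in every dimension, with no assumption on the structure of $\g$ (Theorem \ref{main}). The methods used so far rely on normal forms or on classification. We work instead with the geometry of adjoint and coadjoint orbits and build the inner product together with its equilibria. Suppose that a proper ideal $U$ is already spanned by geodesic vectors. If the generic coadjoint orbits of $\g/U$ are not cones, they supply new equilibria. If they are cones, the element generating the dilation has positive trace on $\g/U$, so unimodularity forces a negative weight on $U$, and a perturbation in that direction supplies new equilibria. A transversality argument, based on the fact that conormal bundles are Lagrangian, shows that a single inner product can carry enough of them to fill a larger ideal.

Two further questions are raised in \cite{CHNT15} and \cite{CaNi24}: which unimodular algebras have an orthonormal geodesic basis, and which nonunimodular algebras have a geodesic basis? We do not give lists of these algebras. We prove that recognizing either class is complete for the existential theory of the reals, and hence NP-hard, already for one dimensional extensions of two-step nilpotent algebras (Theorem \ref{hardness}).

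\section{Equilibria of the Euler equation}

All Lie algebras are finite dimensional. Given an inner product on the real Lie algebra $\g$, the Euler equation is $\langle\dot x,y\rangle=\langle x,[x,y]\rangle$ for all $y\in\g$. Thus $x\neq0$ is a geodesic vector if and only if
\begin{equation}\label{equilibrium}
\langle x,[\g,x]\rangle=0.
\end{equation}
Since the inner product is unknown, we treat the velocity $x$ and the momentum $\xi=\langle x,\cdot\rangle$ as independent. We call $(x,\xi)\in\g\times\g^*$ an \textit{axial pair} if
\[
\xi([\g,x])=0,\qquad \xi(x)\neq0.
\]
This property is preserved by rescaling $x$ or $\xi$ and by the connected group $G$ of inner automorphisms of $\g$. If $x$ lies in an ideal $W$, it depends only on $\xi|_W$. An axial pair of a quotient of $\g$ gives one of $\g$, by pulling back the covector and taking any lift of the vector.

A finite list of axial pairs $(x_i,\xi_i)$ is a \textit{system} if the matrix $[\xi_i(x_j)]$ is symmetric and positive definite. The $x_i$ are then linearly independent, and we call their span an \textit{admissible} subspace. The zero subspace is admissible. The annihilator of a subspace $E$ in the dual space is denoted by $E^\circ$.

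\begin{lem}\label{metric}
If $\g$ is admissible, then it has a geodesic basis for some inner product. Conversely, a subspace spanned by geodesic vectors of one inner product is admissible.
\end{lem}

\begin{pf}
If the vectors of a system form a basis, put $\langle x_i,x_j\rangle:=\xi_i(x_j)$. Then $\langle x_i,\cdot\rangle=\xi_i$, so \eqref{equilibrium} holds for each $x_i$. For the converse, choose a basis $x_i$ of the subspace among the geodesic vectors and put $\xi_i:=\langle x_i,\cdot\rangle$.
\end{pf}

\begin{lem}\label{sum}
If $U$ is an admissible ideal and $E$ is an admissible subspace, then $U+E$ is admissible.
\end{lem}

\begin{pf}
Let $(x_i,\xi_i)$ be a system spanning $U$. From a system spanning $E$ select pairs $(z_j,\zeta_j)$ so that the $z_j$ give a basis of $(U+E)/U$. Because $U$ is an ideal, we may change the $\xi_i$ by elements of $U^\circ$. Given $\eps>0$, we can therefore arrange that $\xi_i(z_j)=\eps\zeta_j(x_i)$. The pairs $(x_i,\xi_i)$, $(z_j,\eps\zeta_j)$ then have a matrix of the form
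\[
\begin{bmatrix}M_1&\eps C\\ \eps C^t&\eps M_2\end{bmatrix},
\]
where $M_1,M_2,C$ do not depend on $\eps$ and $M_1,M_2$ are symmetric and positive definite. This matrix is positive definite for small $\eps$.
\end{pf}

\section{Families of equilibria}

In this section we extract large systems from a family of axial pairs. Unimodularity is not needed here. We write $\Gr(k,S)$ for the Grassmannian of $k$-planes in a real vector space $S$, and give $S\oplus S^*$ its canonical symplectic form $\omega$. Recall that its Lagrangian subspaces are exactly the spaces
\begin{equation}\label{lagrangian}
L(D,Q):=\{(y,\beta)\mid y\in D,\ \beta|_D=Q(y,\cdot)\},
\end{equation}
where $D\subset S$ is a subspace and $Q$ is a symmetric bilinear form on $D$.

\begin{lem}\label{linear}
Suppose that the subspace $T\subset S\oplus S^*$ contains a Lagrangian subspace and that
\[
\codim\pr_S T\leq k\leq\dim\pr_{S^*}T.
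\]
Then $T+(E\oplus E^\circ)=S\oplus S^*$ for all $E$ in an open dense subset of $\Gr(k,S)$.
\end{lem}

\begin{pf}
The condition is Zariski open, so it suffices to find one $E$. We have $T^\omega\subset T$. The images of $T\cap S$ and $T\cap S^*$ in the symplectic space $T/T^\omega$ are isotropic, so some Lagrangian subspace meets both of them trivially. Its preimage $L\subset T$ is Lagrangian and satisfies $L\cap S=T^\omega\cap S$ and $L\cap S^*=T^\omega\cap S^*$. Taking $\omega$-orthogonals, we see that $L$ and $T$ have the same projections to $S$ and to $S^*$.

Write $L=L(D,Q)$. The hypothesis becomes $0\leq k-\codim D\leq\operatorname{rank}Q$. Let $E$ be the sum of a complement of $D$ and a subspace of $D$ of dimension $k-\codim D$ on which $Q$ is nondegenerate. If $(y,\beta)\in L\cap(E\oplus E^\circ)$, then $y\in E\cap D$ and $Q(y,E\cap D)=0$, whence $y=0$. Then $\beta$ vanishes on $D+E=S$. Thus $L$ and $E\oplus E^\circ$ are complementary.
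\end{pf}

A \textit{rational family} is a rational map $p\mapsto(x(p),\xi(p))$ from a finite dimensional real vector space $P$ to $\g\times\g^*$ which is defined, and has axial pairs as values, on a nonempty Zariski open set $P_0\subset P$. Closures below refer to the Euclidean topology.

\begin{thm}\label{extraction}
Let $U\subset\g$ be an ideal and consider a rational family such that the closure of $\xi(P_0)$ contains $U^\circ$. If $W$ is the ideal generated by $x(P_0)$, then there is an admissible subspace $E\subset W$ with $U+E=U+W$.
\end{thm}

\begin{pf}
Shrinking $P_0$ to a smaller nonempty Zariski open set changes neither $W$ nor the closure of $\xi(P_0)$. After clearing denominators, we may therefore assume that $x$ is polynomial and that $\dim[\g,x(p)]$ takes its maximal value $m$ everywhere on $P_0$. From now on all covectors are restricted to $W$. Put
\[
n:=\dim W,\qquad d:=\dim W/(U\cap W),\qquad k_0:=n-m.
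\]
Since $x(p)\notin[\g,x(p)]$ on $P_0$, we have $k_0\geq1$. We shall prove by induction that, for $k_0\leq k\leq\max(k_0,d)$,
\begin{equation}\label{open}
\text{some nonempty open set }\mathcal{O}_k\subset\Gr(k,W)\text{ consists of admissible subspaces.}
\end{equation}
This implies the theorem, because for $k\geq d$ a generic $k$-plane satisfies $E+(U\cap W)=W$.

\medskip
\noindent{\bf The initial step.} As $G$ is connected, the values of the analytic map $(g,p)\mapsto gx(p)$ span $W$. Consider $k_0$ such values $x_1,\dots,x_{k_0}$ and their span $E$. For a fixed $j$, the condition
\begin{equation}\label{block}
[\g,x_j]+E=W
\end{equation}
can be satisfied. Indeed, take $x_j\in x(P_0)$, so that $[\g,x_j]+\R x_j$ has codimension $k_0-1$ in $W$, and let the other $x_i$ span a complement. Condition \eqref{block} is the nonvanishing of an analytic function, a sum of squares of minors, on the connected manifold $(G\times P)^{k_0}$. So it holds on an open dense set, and we can satisfy it for all $j$ at once.

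The sums \eqref{block} are then direct and $\dim E=k_0$. Define $\xi_j$ by $\xi_j([\g,x_j])=0$ and $\xi_j(x_i)=\delta_{ij}$. This is a system, so $E$ is admissible. The same holds for $\spn(g_1x_1,\dots,g_{k_0}x_{k_0})$ when the $g_j\in G$ are close to the identity. By \eqref{block}, the resulting map to $\Gr(k_0,W)$ is a submersion at the identity of $G^{k_0}$. This proves \eqref{open} for $k=k_0$.

\medskip
\noindent{\bf The choice of a new pair.} Assume \eqref{open} for some $k$ with $k_0\leq k<d$. The nonzero covectors which vanish on some member of $\mathcal{O}_k$ form an open set $\mathcal{N}\subset W^*$. Since $k<d$, this set meets the $d$-dimensional space $U^\circ|_W$. By hypothesis, $\xi(p)\in\mathcal{N}$ on a nonempty open subset of $P_0$.

The image of $(t,p)\mapsto t\xi(p)$ is semialgebraic and its closure contains $U^\circ|_W$. It therefore has dimension at least $d$ (see \cite{BCR98}, \S2.8), and the generic rank of this map is at least $d$. Hence we can fix $p_0\in P_0$ for which $x_0:=x(p_0)$ and $\xi_0:=\xi(p_0)$ satisfy
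\begin{equation}\label{rank}
\xi_0\in\mathcal{N},\qquad \dim\left(\R\xi_0+\operatorname{im}\mathbf{d}\xi(p_0)\right)\geq d\geq k+1.
\end{equation}
Changing the sign of $x$ if necessary, we have $\xi_0(x_0)>0$.

Let $\Gamma$ be the set of $(g,p,\alpha)\in G\times P_0\times W^*$ with $\alpha([\g,x(p)])=0$ and $\alpha(x(p))>0$. It is an open subset of a vector bundle over $G\times P_0$, and it parametrizes the axial pairs
\[
(\hat x,\hat\xi):=(gx(p),\alpha\circ g^{-1}).
\]
Put $S:=\ker\xi_0\subset W$ and identify $W/\R x_0$ with $S$ and $W^*/\R\xi_0$ with $S^*$. Let $T\subset S\oplus S^*$ be the image of the derivative of $(\hat x,\hat\xi)$ at $\gamma_0:=(1,p_0,\xi_0)$.

On $D:=[\g,x_0]\subset S$ define
\[
Q([a,x_0],[b,x_0]):=-\xi_0([a,[b,x_0]]).
\]
The right hand side is symmetric in $a,b$, by the Jacobi identity and $\xi_0([[a,b],x_0])=0$. In particular, $Q$ is well defined. Varying only $g$ and $\alpha$, we find that $T$ contains $L(D,Q)$. Moreover, $D$ has codimension $k_0-1\leq k$ in $S$, and $\dim\pr_{S^*}T\geq k$ by \eqref{rank}. The open set $\mathcal{O}_k\cap\Gr(k,S)$ is nonempty, so by Lemma \ref{linear} it contains an $E$ with $T+(E\oplus E^\circ)=S\oplus S^*$. Setting $F:=E\oplus\R x_0$, we conclude that
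\[
\Phi_{E,F}:\Gamma\to(W/F)\oplus E^*,\qquad \Phi_{E,F}:=(\hat x\bmod F,\ \hat\xi|_E),
\]
vanishes at $\gamma_0$ and is a submersion there.

\medskip
\noindent{\bf The inductive step.} Let $F'\in\Gr(k+1,W)$ be close to $F$ and choose a hyperplane $E'\subset F'$ close to $E$. Then $E'\in\mathcal{O}_k$ is spanned by a system $(x_i,\xi_i)$, $1\leq i\leq k$. By the implicit function theorem, $\Phi_{E',F'}$ also has a zero at which it is a submersion. A local section of this map gives axial pairs $(x_a,\xi_a)$, depending smoothly on $a\in(E')^*$ near zero, with
\[
x_a\in F',\qquad\xi_a|_{E'}=a,\qquad\xi_a(x_a)>0.
\]
Again by the implicit function theorem, the equations
\[
a(x_i)=\eps\,\xi_i(x_a),\qquad i=1,\dots,k,
\]
have a solution $a=O(\eps)$ for small $\eps>0$. Adjoin the pair $(\eps x_a,\xi_a)$ to the system. The enlarged matrix is symmetric. Its new off-diagonal entries are $O(\eps)$ and its new diagonal entry is $c\eps+O(\eps^2)$ with $c>0$, so it is positive definite for small $\eps$. Thus every $F'$ close to $F$ is admissible, which is \eqref{open} for $k+1$.
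\end{pf}

\section{Unimodular Lie algebras}

Let $\g$ be unimodular and let $U\neq\g$ be any ideal. We shall construct a rational family such that
\begin{equation}\label{goal}
x(p)\notin U\ \text{ for }p\in P_0,\qquad U^\circ\subset\overline{\xi(P_0)}.
\end{equation}

Put $\fq:=\g/U$ and let $K$ be the field of real rational functions on $\fq^*=U^\circ$. A subscript $K$ denotes extension of scalars. The identity map of $\fq^*$ is an element $v\in\fq_K^*$, the generic covector. We use the same letter for its pullbacks. Anything constructed over $K$ depends rationally on a point of $U^\circ$. Let
\[
\fq_v:=\{z\in\fq_K\mid v([\fq_K,z])=0\}.
\]

\noindent{\bf Case I.} $v(\fq_v)\neq0$\\
Choose $z\in\fq_v$ with $v(z)\neq0$ and lift it to $x\in\g_K$. Then $(x,v)$ is a rational family on $P=U^\circ$ which satisfies \eqref{goal}.

\medskip
\noindent{\bf Case II.} $v(\fq_v)=0$\\
This case occupies the rest of the construction. The image of $y\mapsto v([y,\cdot])$ is the annihilator of $\fq_v$, so there is a $Y\in\fq_K$ with
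\begin{equation}\label{principal}
v([Y,y])=v(y)\quad\text{for all }y\in\fq_K.
\end{equation}
When $\fq_v=0$, this is the principal element of a Frobenius Lie algebra (see \cite{GeGi09}). As in the argument of Duflo and Vergne \cite{DuVe69} on generic stabilizers, we differentiate \eqref{principal}, for constant $y$, in a direction $w\in\fq^*$:
\[
w([Y,y])+v([\partial_wY,y])=w(y).
\]
This identity extends by $K$-linearity to all $y\in\fq_K$. For $y\in\fq_v$ the second term vanishes, and since $w$ is arbitrary, $\ad Y$ is the identity on $\fq_v$. On $\fq_K/\fq_v$ the form $v([\cdot,\cdot])$ is symplectic, and $\ad Y-\frac12$ is infinitesimally symplectic by \eqref{principal} and the Jacobi identity. Therefore
\begin{equation}\label{trace}
\ad Y|_{\fq_v}=\operatorname{id},\qquad \nu:=\Tr(\ad Y|_{\fq_K})=\tfrac12(\dim\fq+\dim_K\fq_v)>0.
\end{equation}

\paragraph{The weights on the ideal.} Recall that $[\g,\operatorname{rad}\g]$ is a nilpotent ideal with reductive quotient (\cite{Bourbaki}, Ch.~I, \S\S5--6). Hence $\fn:=U\cap[\g,\operatorname{rad}\g]$ is a nilpotent ideal of $\g$, and $U/\fn$ is an ideal, thus a direct factor, of that reductive quotient. Write $U/\fn=\fs\oplus\fz$, with $\fs$ semisimple and $\fz$ Abelian; either may be zero. The projections of $\g$ onto this factor and onto $\fq$ give an isomorphism of Lie algebras
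\[
\g/\fn=\fs\oplus\fz\oplus\fq.
\]
This algebra acts on $A:=\fn/[\fn,\fn]$. The subalgebra $\ft:=\fz_K\oplus KY$ is Abelian and commutes with $\fs_K$. Define $\delta\in\ft^*$ by $\delta(\fz_K)=0$, $\delta(Y)=1$.

The eigenvalues of $\ft$ need not lie in $K$, so we average them. For $a$ in an algebraic closure $\overline K$, let $\av(a)\in K$ be the mean of its Galois conjugates. On any finite extension $K'$ we have $\av=\Tr_{K'/K}/[K':K]$, so $\av$ is $K$-linear. Group the joint generalized eigenspaces of $\ft$ on $A\otimes\overline K$ according to the averaged weight $\gamma\in\ft^*$. Each group is Galois invariant, and we obtain a decomposition
\[
A_K=\bigoplus_{\gamma\in\Delta}A_\gamma
\]
into nonzero $(\fs_K\oplus\ft)$-modules, such that each eigenvalue of $t\in\ft$ on $A_\gamma$ has average $\gamma(t)$.

A lift of $t\in\ft$ to $\g_K$ has trace $\nu\delta(t)$ on $\fq_K$ and trace zero on $(U/\fn)_K$. By unimodularity, its trace on $\fn_K$ is $-\nu\delta(t)$. The quotients of the lower central series of $\fn$ are quotients of tensor powers of $A$, so their weights are sums of weights of $A$. Averaging, we get
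\[
\sum_{\gamma\in\Delta}n_\gamma\gamma=-\nu\delta
\]
with nonnegative integers $n_\gamma$. In particular, $\Delta\neq\varnothing$.

In the finite dimensional $\Q$-vector space $\Lambda$ spanned by $\Delta$ and $\delta$, consider the linear program which minimizes $\chi\in\Q$ subject to
\begin{equation}\label{primal}
\sum c_\gamma\gamma=\chi\delta,\qquad\sum c_\gamma=1,\qquad c_\gamma\in\Q_{\geq0}.
\end{equation}
It is bounded, and the previous identity gives a feasible point with negative value. Fix an optimal solution, so that $\chi<0$. By linear programming duality there is a $\Q$-linear $\ell:\Lambda\to\Q$ with
\begin{equation}\label{dual}
\ell(\delta)=1,\qquad\ell(\gamma)\geq\chi\ \text{ for }\gamma\in\Delta,\qquad\ell(\gamma)=\chi\ \text{ if }c_\gamma>0.
\end{equation}
This choice is analogous to that of an optimal one-parameter subgroup in \cite{Kempf78}.

\paragraph{The semisimple factor.} The relation \eqref{primal} will take care of the equilibrium conditions along $\fz$. The next lemma also handles those along $\fs$.

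\begin{lem}\label{levi}
There are $u_A\in\bigoplus_{c_\gamma>0}A_\gamma$, a covector $\eta_A\in A_K^*$ vanishing on all $A_\gamma$ with $c_\gamma=0$, and elements $\psi\in\fs$, $\varphi\in\fs_K^*$ such that
\begin{itemize}
\item[{\rm(i)}] $\eta_A(u_A)=1$ and $\eta_A(t\cdot u_A)=\chi\delta(t)$ for $t\in\ft$;
\item[{\rm(ii)}] $\eta_A(\psi\cdot A_K)=0$;
\item[{\rm(iii)}] $\eta_A(y\cdot u_A)+\varphi([y,\psi])=0$ for $y\in\fs_K$;
\item[{\rm(iv)}] $\varphi(\psi)$ is a nonnegative real number.
\end{itemize}
\end{lem}

\begin{pf}
We use the restricted root decomposition of the real algebra $\fs$ (\cite{Knapp02}, Ch.~VI). Let $\fs=\mathfrak{k}\oplus\mathfrak{p}$ be a Cartan decomposition with involution $\theta$, let $\fa\subset\mathfrak{p}$ be maximal Abelian, and let $\fm$ be its centralizer in $\mathfrak{k}$. Choose a nonzero root vector $e_i$ for each simple restricted root $\alpha_i$. Then $[e_i,\theta e_j]=0$ for $i\neq j$, and the $[e_i,\theta e_i]$ form a basis of $\fa$. Put $\psi:=\sum e_i$ and define $H\in\fa$ by $\alpha_i(H)=1$, so that $[H,\psi]=\psi$. If $\fa=0$, then $\psi=H=0$. On the real module $A$, the element $H$ is diagonalizable over $\R$, and $\mathfrak{k}$ is skew-symmetric for some inner product.

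We first note that every eigenvalue $b$ of an element $M\in\fm_K$ on $A_K$ has $\av(b)=0$. Indeed, a sum of squares of nonzero real rational functions is nonzero, so the $K$-bilinear extension of the inner product is nondegenerate on every subspace of $A_K$. Hence $M$ has trace zero on every invariant subspace. On the primary component belonging to the minimal polynomial of $b$, this trace is a positive integer multiple of $\av(b)$.

Let $\mu_\gamma\in\R$ be the least eigenvalue of $H$ on $A_\gamma$ and $A_\gamma^-$ its eigenspace, which is invariant under $\ft\oplus\fm_K$. Since $H$ has trace zero on $A_\gamma$, we have $\mu_\gamma\leq0$. Choose $0\neq u_\gamma\in A_\gamma^-$. Suppose that $(c+t+M)u_\gamma=0$, where $c\in K$, $t\in\ft$, $M\in\fm_K$. As $t$ and $M$ commute, $c+a+b=0$ for some eigenvalues $a$ of $t$ and $b$ of $M$ on $A_\gamma$. Averaging gives $c+\gamma(t)=0$. So there is a covector $\eta_\gamma$ on $A_\gamma^-$ with
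\[
\eta_\gamma\bigl((c+t+M)u_\gamma\bigr)=c+\gamma(t)\quad\text{for all }c,t,M.
\]
Extend it by zero on the other eigenspaces of $H$ in $A_\gamma$ and on the other summands of $A_K$. Set
\[
u_A:=\sum_{c_\gamma>0}u_\gamma,\qquad\eta_A:=\sum c_\gamma\eta_\gamma.
\]
Then (i) follows from \eqref{primal}, and (ii) holds because $\psi$ raises the eigenvalues of $H$ in each $A_\gamma$.

The covector $y\mapsto\eta_A(y\cdot u_A)$ vanishes on $\fm_K$. It also vanishes on the restricted root spaces, since no root vanishes on $H$. It therefore equals $\kappa(H',\cdot)$, where $\kappa$ is the Killing form of $\fs_K$ and $H'\in\fa_K$. Write $H'=[\psi,w]$, with $w$ a linear combination of the $\theta e_i$. Since $\kappa([\psi,w],y)=\kappa(w,[y,\psi])$, the covector $\varphi:=-\kappa(w,\cdot)$ satisfies (iii). Taking $y=H$ in (iii) gives $\varphi(\psi)=-\sum c_\gamma\mu_\gamma$, which proves (iv).
\end{pf}

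\paragraph{The grading.} Since axial pairs lift from quotients, we may work in $\bar\g:=\g/[\fn,\fn]$. Here $A$ is an Abelian ideal contained in $\bar U:=U/[\fn,\fn]$.

No nonzero element of $\Lambda$ vanishes identically on the affine space $Y+\fz_K$. As $\Lambda$ is countable and $K$ is uncountable, there is a $Y'\in Y+\fz_K$ for which $\gamma\mapsto\gamma(Y')$ is injective on $\Lambda$. Consequently $\ell(\gamma)=\ell_0(\gamma(Y'))$ for some $\Q$-linear $\ell_0:K\to\Q$, and $\ell_0(1)=\ell(\delta)=1$.

Lift $Y'$ to $\widetilde Y\in\bar\g_K$. Assign the degree $\ell_0(\av(a))$ to the generalized eigenspace of $\ad\widetilde Y$ with eigenvalue $a\in\overline K$. The degree is additive in $a$ and Galois invariant, so it defines a Lie algebra grading of $\bar\g_K$ by $\Q$. Every $\ad\widetilde Y$-invariant subspace is graded. By \eqref{principal}, $v$ vanishes in all degrees other than $1$.

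The kernel $\fh$ of the form $v([\cdot,\cdot])$ on $\bar\g_K$ is the preimage of $\fq_v$. Consider the invariant filtration $A_K\subset\bar U_K\subset\fh$. The space $A_\gamma$ has degree $\ell(\gamma)$, the quotient $\bar U_K/A_K$ has degree $0$, and $\fh/\bar U_K$ has degree $1$ by \eqref{trace}. With subscripts denoting degrees, \eqref{dual} gives
\begin{equation}\label{degrees}
\fh_j=0\ \text{ for }j<\chi,\qquad\fh_\chi\subset A_K,\qquad\fh_0\subset\bar U_K.
\end{equation}

By \eqref{dual}, $u_A$ has degree $\chi$, and $\eta_A$ extends to a covector on $\bar\g_K$ which vanishes in all degrees other than $\chi$. The projection $\pi:\bar\g_K\to\fs_K$ is a homomorphism which kills $A_K$ and $\widetilde Y$, so it vanishes in all nonzero degrees. Lift $\psi$ to $\widetilde\psi\in\bar U_K$ of degree $0$ and put
\[
u:=u_A+\widetilde\psi\in\fh,\qquad\eta:=\eta_A+\varphi\circ\pi.
\]
We claim that
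\begin{equation}\label{first_order}
\eta([\fh,u])=0.
\end{equation}
Indeed, $\pi([b,u_A])=0$ for all $b$, so for homogeneous $b\in\fh$ the expression $\eta([b,u])$ can be nonzero only if $b$ has degree $\chi$ or $0$. In the first case $b\in A_K$, and the expression equals $-\eta_A(\psi\cdot b)$, which vanishes by (ii) of Lemma \ref{levi}. In the second case $b\in\bar U_K$. If $y+z\in\fs_K\oplus\fz_K$ is its class, the expression equals
\[
\eta_A(z\cdot u_A)+\eta_A(y\cdot u_A)+\varphi([y,\psi]),
\]
which vanishes by (i) and (iii).

\paragraph{The perturbed equilibria.} We now correct $u$ to an exact partner of $v+\eps\eta$. Let $\fc$ be a graded complement of $\fh$ in $\bar\g_K$. The form $v([\cdot,\cdot])$ is nondegenerate on $\fc$ and pairs degree $j$ with degree $1-j$. Define $R:\bar\g_K\to\fc$ by
\begin{equation}\label{R}
v([b,Ry])=-\eta([b,y])\quad\text{for all }b\in\fc.
\end{equation}
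If $y$ has degree $j$, then $Ry$ has a component of degree $j+1-\chi$, coming from $\eta_A$, and one of degree $j+1$, coming from $\varphi\circ\pi$. The second is absent if $y\in A_K$. Hence $R$ is nilpotent, and all components of $R^iu$, $i\geq1$, have degree at least $1$. For a real parameter $\eps$, put
\begin{equation}\label{family}
x:=\sum_{i\geq0}\eps^iR^iu=u+\eps Rx,\qquad\xi:=v+\eps\eta.
\end{equation}

For $b\in\fc$, we use $u\in\fh$ and \eqref{R} to obtain
\[
\xi([b,x])=\eps\,v([b,Rx])+\eps\,\eta([b,x])=0.
\]
For $b\in\fh$, \eqref{first_order} gives $\xi([b,x])=\eps\,\eta([b,x-u])$. By \eqref{degrees}, the components of $[b,x-u]$ have degree at least $\chi+1$, so $\eta_A$ vanishes on them. Also $\pi(x-u)=0$. Thus $\xi([\bar\g_K,x])=0$.

In particular, $\xi([\widetilde Y,x])=0$. Now $\ad\widetilde Y$ preserves degrees, $\eta$ vanishes in positive degrees, and $\pi(\widetilde Y)=0$. Together with \eqref{principal} and Lemma \ref{levi}, this yields
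\[
v(x)=-\eps\,\eta_A(Y'\cdot u_A)=-\eps\chi,\qquad
\xi(x)=v(x)+\eps\,\eta(u)=\eps\bigl(1-\chi+\varphi(\psi)\bigr).
\]
Both are nonzero real numbers for $\eps\neq0$, since $\chi<0$ and $\varphi(\psi)\geq0$. Lifted to $\g$ by a linear section, \eqref{family} is therefore a rational family on $P=U^\circ\times\R$. We have $x\notin U$ because $v(x)\neq0$. Letting $\eps\to0$, we see that the closure of $\xi(P_0)$ contains a dense subset of $U^\circ$, hence all of $U^\circ$. This proves \eqref{goal} in Case II.

\medskip
The two cases together give the main result.

\begin{thm}\label{main}
Every finite dimensional real unimodular Lie algebra has an inner product with a geodesic basis. Equivalently, every connected unimodular Lie group of dimension $n$ has a left invariant Riemannian metric for which $n$ one-parameter subgroups with linearly independent generators are geodesics.
\end{thm}

\begin{pf}
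Let $U$ be an admissible ideal of maximal dimension. If $U\neq\g$, there is a rational family satisfying \eqref{goal}. The ideal $W$ generated by its vectors is not contained in $U$. Theorem \ref{extraction} gives an admissible $E$ with $U+E=U+W$. By Lemma \ref{sum} the ideal $U+W$ is admissible, contrary to the choice of $U$. Hence $U=\g$, and Lemma \ref{metric} applies.
\end{pf}

\begin{rem}
One can neither prescribe the inner product in Theorem \ref{main} nor require the basis to be orthonormal. Both strengthenings fail for the five dimensional solvable algebra of \cite{CLNN13}. Unimodularity cannot be dropped, since the non-Abelian algebra of dimension two has only one geodesic direction.
\end{rem}

\section{Orthonormal bases and nonunimodular algebras}

We turn to the other two questions of \cite{CHNT15}. Let $V$ and $Z$ be real vector spaces of dimensions $p,s\geq1$ and let $b_1,\dots,b_r$ be bilinear forms on $V\times Z^*$. Call $x\in V$ \textit{singular} if there is a nonzero $\zeta\in Z^*$ with $b_k(x,\zeta)=0$ for all $k$.

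Let $a$ be the least integer with
\begin{equation}\label{congruence}
a\geq r+2,\qquad a-p\equiv1\pmod{p+s}.
\end{equation}
Let $B$ have the basis $e_1,\dots,e_a$ and put $b_k:=0$ for $k>r$. Define a nilpotent Lie algebra $\fn:=V\oplus B\oplus Z$ by
\[
[e_k,x]\in Z,\qquad\zeta([e_k,x])=b_k(x,\zeta)\qquad(x\in V,\ \zeta\in Z^*),
\]
with $V$ and $B$ Abelian and $Z$ central. Thus $x$ is singular if and only if $[B,x]\neq Z$, and $e_{a-1},e_a$ are central in $\fn$. For $\mu,\lambda,\mu+\lambda\neq0$, let $D$ be the derivation acting on $V,B,Z$ by these three scalars, and put $\g_{\mu,\lambda}:=\R D\ltimes\fn$. If $X\notin\fn$, then $[X,\fn]=\fn$, so $X$ is geodesic if and only if it is orthogonal to $\fn$.

\begin{prop}\label{criteria}
The following hold:
\begin{itemize}
\item[{\rm(i)}] If $s>p$, the nonunimodular algebra $\g_{1,1}$ has a geodesic basis for some inner product if and only if the singular vectors span $V$.
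\item[{\rm(ii)}] The algebra $\g_{a+s,\,-p-s}$ is unimodular. It has an orthonormal geodesic basis for some inner product if and only if $V$ contains a nonzero singular vector.
\end{itemize}
\end{prop}

\begin{pf}
(i) Suppose that the $V$-component of $X\in\fn$ is not singular. Then $[\g_{1,1},X]$ contains $Z$ and $DX\in X+Z$. So it contains $X$, and $X$ is not geodesic. Since there is only one geodesic direction outside $\fn$, the condition is necessary.

Conversely, let $y_i$ run through a basis of singular vectors of $V$ and through $e_1,\dots,e_{a-1}$. We have $[\fn,y_i]\neq Z$ for all $i$; for the $e_k$ this follows from $s>p$. Choose $\zeta_i\in Z^*$ vanishing on $[\fn,y_i]$ and $z_i\in Z$ with $\zeta_i(z_i)=-1$. Put $x_i:=y_i+z_i$ and extend $\zeta_i$ to a covector $\xi_i$ with $\xi_i(x_j)=\delta_{ij}$ and $\xi_i(D)=0$. Since $Dx_i=x_i+z_i$, the pairs $(x_i,\xi_i)$ are axial. Adjoin $(D,D^*)$, where $D^*(\fn)=0$ and $D^*(D)=1$. We obtain a system spanning a complement of the ideal $U:=Z\oplus\R e_a$.

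By Lemmas \ref{metric} and \ref{sum}, it remains to show that $U$ is admissible. We argue as in \cite{CHNT15}, Theorem 1.3. On $U$, equation \eqref{equilibrium} reduces to $\langle X,DX\rangle=0$. Take $0\neq z\in Z$ and an inner product with $\langle e_a+z,e_a+2z\rangle<0$. The quadratic form $\langle X,DX\rangle$ is negative at $e_a+z$ and positive at $e_a$. Being indefinite, its zeros span $U$.

(ii) Here $\Tr D=(p+s)\mu+(a+s)\lambda=0$, and $\mu+\lambda=a-p\neq0$ by \eqref{congruence}. For necessity we adapt the trace argument of \cite{CLNN13}. An orthonormal geodesic basis consists of a normal to $\fn$ and a basis of $\fn$. If zero is the only singular vector, each basis vector in $\fn$ lies in $B\oplus Z$ or is orthogonal to $Z$. The span $S$ of those of the first kind therefore satisfies $Z\subset S\subset B\oplus Z$, and so it is $D$-invariant. By \eqref{equilibrium} and \eqref{congruence},
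\[
0=\Tr D|_S=s(a-p)-(p+s)\dim(S/Z)\equiv s\pmod{p+s},
\]
which is impossible.

For sufficiency, recall that an operator of trace zero has zero diagonal in some basis. It follows that if $w\neq0$ is not an eigenvector of an operator $T$, then $T$ has diagonal $(\Tr T,0,\dots,0)$ in a basis starting with $w$. Indeed, choose a covector $w^*$ with $w^*(w)=1$ and $w^*(Tw)=\Tr T$. The compression of $T$ to $\ker w^*$ along $w$ then has trace zero.

Let $x\neq0$ be singular and let $\zeta\neq0$ vanish on $[B,x]$. Apply this observation to $D$ on $V\oplus\spn(e_1,\dots,e_{a-1})$, starting with $w_0:=x+e_{a-1}$, to get a basis $w_i$. Apply it to the transpose of $D$ on $(Z\oplus\R e_a)^*$, starting with $z_0^*:=\zeta+e_a^*$, to get a basis $z_j^*$ with dual basis $z_j$. In the basis $w_i,z_j$ of $\fn$, replace $w_0,z_0$ by $w_0\pm z_0$. The corresponding dual covectors are $\frac12(w_0^*\pm z_0^*)$. Since $\Tr D=0$, the whole diagonal of $D$ is now zero. Moreover, the $w_i^*$ vanish on $[\fn,\fn]$, the $z_j$ are central in $\fn$, and
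\[
(w_0^*\pm z_0^*)([\fn,w_0\pm z_0])=\zeta([B,x])=0.
\]
If we adjoin $D$ and declare this basis orthonormal, all its members satisfy \eqref{equilibrium}.
\end{pf}

Recall that $\exists\R$ is the class of decision problems which reduce in polynomial time to the solvability of a system of integer polynomial equations and inequalities in real unknowns. It contains NP. We use the following result of Schaefer (\cite{Schaefer13}, Lemma 3.9): it is $\exists\R$-complete to decide whether given integer polynomials $f_1,\dots,f_l$ of degree at most two have a common zero in the unit ball of $\R^n$.

\begin{thm}\label{hardness}
For real Lie algebras given by rational structure constants, the following problems are $\exists\R$-complete:
\begin{itemize}
\item[{\rm(i)}] deciding whether a nonunimodular algebra has a geodesic basis for some inner product;
\item[{\rm(ii)}] deciding whether a unimodular algebra has an orthonormal geodesic basis for some inner product.
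\end{itemize}
This remains true for solvable algebras with a two-step nilpotent ideal of codimension one.
\end{thm}

\begin{pf}
Both problems ask for $\dim\g$ axial pairs with $[\xi_i(x_j)]=C^tC$, where $C$ is an invertible matrix in (i) and the identity in (ii). Hence they lie in $\exists\R$.

Given $f_1,\dots,f_l$, homogenize them to quadratic forms $F_k(x_0,\dots,x_n)$ and add
\[
F_0:=x_0^2-x_1^2-\dots-x_{n+1}^2.
\]
On $V:=\R^{n+2}$, these forms have a nonzero common zero if and only if the $f_k$ have a common zero in the unit ball. Every such zero has $x_0\neq0$. Take $Z^*:=\R^{n+2}$, and let the $b_k$ be the forms $x_i\zeta_j-x_j\zeta_i$ together with the polarizations of $F_0,\dots,F_l$. The singular vectors are exactly the common zeros of $F_0,\dots,F_l$. Proposition \ref{criteria}(ii) now gives the reduction to problem (ii).

For (i), add one coordinate $\zeta_*$ to $Z^*$ and the bilinear form $x_0\zeta_*$. Then $s=p+1$, and the singular set is the union of the hyperplane $x_0=0$ with the previous singular set. It spans $V$ if and only if $F_0,\dots,F_l$ have a nonzero common zero, so Proposition \ref{criteria}(i) applies. In both constructions $a\leq r+p+s+1$, and the structure constants are computed in polynomial time.
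\end{pf}

\end{document}
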